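\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\EE}{\mathbb{E}_\infty}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Sym}{\mathrm{Sym}}
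\newcommand{\Zp}{\mathbb{Z}_{(p)}}

\title{Strictly commutative models of $\EE$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Commutative dg algebra, $\EE$-algebra, formality, rectification, Massey product, divided powers}
\subjclass[2020]{Primary: 16E45, 18M70. Secondary: 55P43, 55S20, 55S30}

\begin{document}

\begin{abstract}
We show that over every field of positive characteristic there is a finite-dimensional commutative dg algebra which is formal as an $\EE$-algebra but not as a commutative dg algebra. This answers a question of Flynn-Connolly. To tell the two notions apart, we construct higher cohomology operations on commutative dg algebras from homology classes of the symmetric group. Using these operations, we classify a family of commutative models of a single formal $\EE$-algebra in terms of configurations of hyperplanes. In particular, over an infinite field a finite-dimensional $\EE$-algebra can have infinitely many commutative models. We also deduce that $\EE$-equivalence of commutative dg algebras over a ring always implies quasi-isomorphism if and only if the ring is a $\mathbb{Q}$-algebra.
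\end{abstract}

\maketitle

\section{Introduction}

Commutative differential graded algebras, or cdgas, are the basic objects of Sullivan's approach to rational homotopy theory~\cite{Sul77}. Away from characteristic zero their place is taken by $\EE$-algebras, which are commutative only up to coherent homotopy and which carry enough structure to detect integral homotopy types~\cite{Man06}. Every cdga is an $\EE$-algebra, and over $\mathbb{Q}$ the two homotopy theories agree~\cite{Hin97}. In characteristic $p$, Steenrod operations prevent most $\EE$-algebras from having a strictly commutative model. This paper concerns the uniqueness of such a model when it does exist.

In~\cite{CPRW}, Campos, Petersen, Robert-Nicoud and Wierstra proved that two cdgas over a field of characteristic zero are quasi-isomorphic as soon as they are quasi-isomorphic as associative dg algebras, and they asked what happens in positive characteristic. Flynn-Connolly gave a counterexample in characteristic two \cite[Theorem~4.15]{FC} and indicated that his method extends to odd primes. More recently, Flynn-Connolly, Moreno-Fern\'andez and Muro found a dg algebra with divided powers over $\mathbb{F}_2$ which is formal as an associative dg algebra but not as a cdga \cite[Proposition~4.2]{FMM}.

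These statements compare a cdga with its underlying associative algebra, which forgets commutativity altogether. The underlying $\EE$-algebra remembers much more, and in the introduction to \cite{FC} Flynn-Connolly asks whether it determines the homotopy type of the cdga. He predicts a negative answer in positive characteristic and proposes third order cotriple products as a way to obtain one, but leaves this to future work. We know of no proof in the literature at any prime. Our first result gives a negative answer at every prime.

\begin{introtheorem}[Corollary~\ref{cor:formal}]\label{thmA}
Over every field $k$ of positive characteristic there is a finite-dimensional cdga $A$ with divided powers, with $A^i=0$ for $i<0$, $A^0=k$ and $A^1=0$, which is formal as an $\EE$-algebra but is not formal as a cdga. It is not even formal as a commutative dg ring.
\end{introtheorem}

An $\EE$-formal algebra is formal as an associative dg algebra. Thus Theorem~\ref{thmA} strengthens the two counterexamples quoted above, and it applies in every positive characteristic. The failure of uniqueness is in fact large enough to have moduli.

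\begin{introtheorem}[Theorems~\ref{thm:formal} and \ref{thm:classification}]\label{thmB}
Let $k$ be a field of positive characteristic, let $X$ be a finite-dimensional $k$-vector space, and let $m\geq 1$. There are a finite-dimensional graded commutative algebra $H$ and finite-dimensional cdgas $A(\ell)$, indexed by the $m$-tuples $\ell=(\ell_1,\dots,\ell_m)$ of linear forms on $X$, with the following properties.
\begin{enumerate}[\rm(1)]
\item Every $A(\ell)$ is equivalent to $H$ as an $\EE$-algebra.
\item The cdgas $A(\ell)$ and $A(\ell')$ are quasi-isomorphic if and only if there is $g\in \mathrm{GL}(X)$ with $g(\ker \ell_t)=\ker \ell'_t$ for all $t$.
\end{enumerate}
\end{introtheorem}

For example, when $k$ is infinite the cross-ratio of four lines in a plane distinguishes infinitely many commutative models of one formal $\EE$-algebra. Since the non-formality in Theorem~\ref{thmA} holds for dg rings, we can also settle the question over an arbitrary base.

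\begin{introtheorem}[Corollary~\ref{cor:rings}]\label{thmC}
Let $\Lambda$ be a commutative ring. Then $\Lambda$ is a $\mathbb{Q}$-algebra if and only if any two cdgas over $\Lambda$ which are equivalent as $\EE$-algebras over $\Lambda$ are quasi-isomorphic as cdgas over $\Lambda$.
\end{introtheorem}

The examples come from comparing the free commutative algebra and the free $\EE$-algebra on a Koszul complex. The multilinear part of the $p$-th tensor power of the Koszul complex on $n$ variables is the augmented chain complex of the $n$-fold join of $p$ points, as in Milnor's construction of universal bundles~\cite{Mil56}. This complex is highly connected, and so are its homotopy orbits under $\Sigma_p$. Its strict orbits, on the other hand, have the homology of $\Sigma_p$ in a range. We use these homology classes to twist a strictly commutative multiplication, and connectivity forces the twist to be trivial as an $\EE$-structure. The same classes define cohomology operations on cdgas which detect the twist. We describe these operations by maps out of a semifree algebra, following the treatment of cotriple products in~\cite{FC}.

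\section{Weighted algebras}

In this section we set up the graded framework in which the examples are built. We then isolate a connectivity condition which is preserved by free $\EE$-algebras.

\subsection{Conventions}

Complexes are $\mathbb{Z}$-graded and differentials have degree $+1$. A \emph{cdga} is a unital dg algebra satisfying $ab=(-1)^{|a||b|}ba$, and a \emph{commutative dg ring} is a cdga over $\mathbb{Z}$. We do not require odd elements to square to zero. They do so in our examples, so the results hold under either convention. Two algebras of a given kind are \emph{quasi-isomorphic} if they are joined by a zigzag of quasi-isomorphisms of algebras of that kind. An algebra is \emph{formal} if it is quasi-isomorphic to its cohomology.

Let $\cE$ be the Barratt--Eccles operad~\cite{BF04}. It comes with a quasi-isomorphism $\cE\to \Com$ to the unital commutative operad, and it contains the associative operad as its degree zero part. Each $\cE(r)$ is a complex of free $\Sigma_r$-modules in degrees $\leq 0$, and $\cE(0)$ and $\cE(1)$ are the ground ring. Two cdgas are \emph{$\EE$-equivalent} if they are quasi-isomorphic as $\cE$-algebras.

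\begin{notation}\label{not:numbers}
We fix a field $k$ of characteristic $p>0$ and an integer $m\geq 1$, and we put
\[
j_t=2(t+1)(p-1)\quad (1\leq t\leq m),\qquad n=j_m+2,\qquad q=2n+2.
\]
Note that $4\leq j_t\leq n-2$. We write $[n]=\{1,\dots,n\}$.
\end{notation}

\subsection{Weighted modules}

\begin{definition}
A \emph{weighted complex} is a complex $V$ of $k$-vector spaces with a decomposition into subcomplexes $V_{a,I}$, for $0\leq a\leq p$ and $I\subseteq [n]$. We call $a$ the \emph{level} and $I$ the \emph{support}, and we write $V_a=\bigoplus_I V_{a,I}$. The \emph{offset} of an element of $V_{a,I}$ of degree $i$ is
\[
aq+2|I|-i.
\]
The differential lowers the offset by one. We write $H_s(V_{a,I})$ for the cohomology of $V_{a,I}$ in offset $s$.
\end{definition}

Weighted complexes form a symmetric monoidal category, with the Koszul sign rule and
\[
(V\otimes W)_{a,I}=\bigoplus_{b+c=a}\ \bigoplus_{J\subseteq I} V_{b,J}\otimes W_{c,I\smallsetminus J}.
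\]
In other words, we discard tensors whose levels add up to more than $p$ or whose supports overlap. Offsets add under tensor products. Let
\[
R=k[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2),
\]
where $y_i$ has degree $2$, level $0$ and support $\{i\}$. We write $y_I=\prod_{i\in I}y_i$. By a \emph{module} we mean a dg $R$-module in weighted complexes. Maps of modules preserve level and support, and modules form a symmetric monoidal category under $\otimes_R$.

\begin{definition}
Let $\cO$ be $\Com$ or $\cE$. A \emph{weighted $\cO$-algebra} is an $\cO$-algebra $B$ in modules whose unit $R\to B_0$ is an isomorphism.
\end{definition}

The forgetful functor from modules to complexes over $k$ is lax symmetric monoidal, so a weighted $\cO$-algebra has an underlying $\cO$-algebra over $k$. We will repeatedly modify weighted algebras in their top level, as follows.

\begin{construction}\label{con:top}
Let $B$ be a weighted $\cO$-algebra, let $P$ be a module concentrated in level $p$, and let $\psi\colon B_p\to P$ be a map of modules. Write $R\ltimes P$ for the trivial square-zero extension, and put $B\ltimes P=B\times_R(R\ltimes P)$. In a weighted algebra, an operation with one input of level $p$ vanishes unless all other inputs have level $0$, and it is then a scalar multiple of the action of $R$. Hence every submodule of level $p$ is a dg ideal, and we may define
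\[
B[\psi]=(B\ltimes P)/\{(b,-\psi(b)) : b\in B_p\}.
\]
This is a weighted $\cO$-algebra which agrees with $B$ in levels less than $p$ and equals $P$ in level $p$. There is an algebra map $B\to B[\psi]$ which is the identity below level $p$ and is $\psi$ in level $p$. The construction is natural in the triple $(B,P,\psi)$.
\end{construction}

For $1\leq t\leq m$, let $P_t=Rz_t$ be the free module with zero differential on a generator $z_t$ of level $p$, empty support and offset $j_t$. Maps into $P_t$ are easy to describe.

\begin{lemma}\label{lem:cofree}
Let $M$ be a module concentrated in level $p$.
\begin{enumerate}[\rm(1)]
\item Module maps $\phi\colon M\to P_t$ correspond bijectively to linear forms $\lambda$ on the offset $j_t$ part of $M_{p,[n]}$ which vanish on boundaries. The correspondence is given by $\phi(u)=\lambda(u)\,y_{[n]}z_t$ for $u\in M_{p,[n]}$.
\item If $H_{j_t}(M_{p,[n]})=0$, then every such $\phi$ can be written as $h\circ d$, where $h\colon M\to P_t$ is $R$-linear of degree $-1$ and preserves supports.
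\end{enumerate}
\end{lemma}

\begin{proof}
Given a homogeneous linear form $\lambda$ on $M_{p,[n]}$, the formula
\[
\phi(u)=\lambda(y_{[n]\smallsetminus I}\,u)\,y_Iz_t,\qquad u\in M_{p,I},
\]
defines the unique support-preserving $R$-linear map which restricts to $\lambda\cdot y_{[n]}z_t$ on $M_{p,[n]}$. This bijection is compatible with precomposition by $d$, which proves (1). In the situation of (2), the form $\lambda$ vanishes on all cycles. So $\lambda=\mu\circ d$ for a linear form $\mu$ in offset $j_t-1$, and we take $h$ to be the map corresponding to $\mu$.
\end{proof}

\subsection{Steep modules}

\begin{definition}
A module $M$ is \emph{steep} if it satisfies the following two conditions.
\begin{enumerate}[(i)]
\item Ignoring the differential, $M\cong R\otimes W$, where each $W_{a,I}$ is concentrated in offsets $\geq |I|$.
\item We have $H_s(M_{a,I})=0$ whenever $s<|I|$.
\end{enumerate}
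\end{definition}

Steep modules are closed under direct sums, extensions, passage to a single level, and the shift $M\mapsto M[1]$, which raises offsets by one.

\begin{lemma}\label{lem:steep}
Let $M$ and $M'$ be steep modules and let $r\geq 1$.
\begin{enumerate}[\rm(1)]
\item The module $M\otimes_RM'$ is steep.
\item The module $\cE(r)\otimes_{\Sigma_r}M^{\otimes_R r}$ is steep.
\item If $r<p$, then $\Sym^r_R(M)=(M^{\otimes_Rr})_{\Sigma_r}$ is steep.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) is clear in all three cases, so we check (ii). Write $M=R\otimes W$, and let $W(c)$ be the part of $W$ whose supports have $c$ elements. The submodules generated by $W(0),\dots,W(c)$ are closed under the differential and form a finite filtration of $M$. Its quotients are $R\otimes W(c)$, for some differential on $W(c)$. Consequently $M\otimes_RM'$ has a finite filtration with quotients $W(c)\otimes M'$. By the K\"unneth theorem, the cohomology of these quotients in support $I$ lies in offsets at least $c+(|I|-c)=|I|$. This proves (1).

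It follows that $M^{\otimes_Rr}$ is steep. The skeleta of $\cE(r)$ give an exhaustive increasing filtration of the module in (2), whose quotients are sums of copies of $M^{\otimes_Rr}[i]$ with $i\geq 0$. This proves (2). If $r<p$, then $\Sym^r_R(M)$ is a direct summand of $M^{\otimes_Rr}$, which proves (3).
\end{proof}

\section{Symmetric powers of the Koszul complex}

In this section we show that part (3) of Lemma~\ref{lem:steep} fails for $r=p$, and that the failure is measured by the homology of $\Sigma_p$. We then place the resulting classes in a weighted algebra whose cohomology below level $p$ is as small as possible.

\subsection{Cycles from the symmetric group}

\begin{definition}\label{def:T}
Let $T$ be the free graded commutative $\Zp$-algebra on generators $y_1,\dots,y_n$ of degree $2$ and generators $e_I$ of degree $q+|I|$, for $I\subseteq [n]$. Its differential is given by $dy_i=0$ and
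\begin{equation}\label{eq:koszul}
de_{\{i_1<\dots<i_s\}}=\sum_{c=1}^s(-1)^{c-1}\,y_{i_c}\,e_{\{i_1,\dots,i_s\}\smallsetminus\{i_c\}}.
\end{equation}
We write $x=e_\varnothing$. The cdga $T$ is graded by \emph{weights} $(a;w)\in\mathbb{N}\times\mathbb{N}^n$. Identifying subsets of $[n]$ with their indicator vectors, $y_i$ has weight $(0;\{i\})$ and $e_I$ has weight $(1;I)$. As before we call $a$ the level, and an element of weight $(a;w)$ and degree $i$ has offset $aq+2\sum_c w_c-i$. We write $T_\omega$ for the part of $T$ of weight $\omega=(p;1,\dots,1)$.
\end{definition}

\begin{proposition}\label{prop:cycles}
For $1\leq t\leq m$ there is a cycle $\zeta_t\in T_\omega$ of offset $j_t$ whose image in $T_\omega\otimes k$ is not a boundary.
\end{proposition}

\begin{proof}
Up to the even shift $q$, the level one part of $T$ is the Koszul complex $\Zp[y_1,\dots,y_n]\otimes\Lambda(\epsilon_1,\dots,\epsilon_n)$ with $d\epsilon_i=y_i$. The level $p$ part of $T$ consists of the $\Sigma_p$-coinvariants of its $p$-th tensor power over $\Zp[y_1,\dots,y_n]$. This tensor power is the Koszul complex on generators $\epsilon_i^{(1)},\dots,\epsilon_i^{(p)}$ with $d\epsilon_i^{(r)}=y_i$, and $\Sigma_p$ permutes the upper indices. Thus $T_\omega=C_{\Sigma_p}$, where
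\[
C=\bigotimes_{i=1}^n\Big(\Zp\{\epsilon_i^{(1)},\dots,\epsilon_i^{(p)}\}\longrightarrow \Zp\{y_i\}\Big)
\]
carries the diagonal action and each factor lies in offsets $1$ and $0$. Write $C_s$ for the part of $C$ of offset $s$.

Each factor is a surjection of free modules, so $C$ is exact in offsets less than $n$. The module $C_0$ is the trivial module $\Zp$. For $s\geq 1$, the group $\Sigma_p$ permutes the monomial basis of $C_s$ without signs, and the stabilizer of a monomial fixes at least one letter. These stabilizers have order prime to $p$, so $C_s$ is a projective $\Zp[\Sigma_p]$-module. Therefore $C_n\to\dots\to C_1$ is the beginning of a projective resolution of $\Zp$, and
\[
H_s(T_\omega)\cong H_{s-1}(\Sigma_p;\Zp)\qquad\text{for } 2\leq s\leq n-1.
\]
We use the classical fact that $H_{s-1}(\Sigma_p;\Zp)\cong\mathbb{Z}/p$ when $s$ is a positive multiple of $2(p-1)$; see for instance \cite{AM04}. Let $\zeta_t$ represent a generator for $s=j_t$. Since $T_\omega$ is a complex of free $\Zp$-modules, the map $H_s(T_\omega)\otimes k\to H_s(T_\omega\otimes k)$ is injective, and the claim follows.
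\end{proof}

\begin{example}
Let $p=2$ and $m=1$, so that $j_1=4$ and $n=6$. Then $T_\omega$ is a shift of the augmented cellular chain complex of $\mathbb{RP}^5$, and we may take $\zeta_1$ to be the fundamental cycle of $\mathbb{RP}^3$. Modulo $2$ it is
\[
y_5y_6\sum_{1\in I\subseteq\{1,2,3,4\}}e_I\,e_{\{1,2,3,4\}\smallsetminus I}.
\]
\end{example}

\subsection{Killing the intermediate levels}

Let $K$ be the free module on elements $e_I$ of level $1$, support $I$ and offset $|I|$, with differential \eqref{eq:koszul}. For $I\neq\varnothing$ the complex $K_{1,I}$ is a tensor product of acyclic two-term complexes. Hence $K$ is steep, and its cohomology is spanned by $x=e_\varnothing$.

\begin{construction}\label{con:F}
Let $X$ be a finite-dimensional $k$-vector space and let $\cO$ be $\Com$ or $\cE$. Put $Q_1=K\otimes X$ and let
\[
B^{(1)}=\bigoplus_{r\geq 0}\cO(r)\otimes_{\Sigma_r}Q_1^{\otimes_Rr}
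\]
be the free $\cO$-algebra in modules on $Q_1$. For $2\leq a<p$, let $Q_a=B^{(a-1)}_a[1]$, and write $\sigma b\in Q_a$ for the element corresponding to $b\in B^{(a-1)}_a$. We form $B^{(a)}$ by attaching $Q_a$ to $B^{(a-1)}$ along the identity map. That is, the underlying graded algebra of $B^{(a)}$ is free on $Q_1\oplus\dots\oplus Q_a$, and
\[
d(\sigma b)=b-\sigma(db).
\]
We set $F^{\cO}(X)=B^{(p-1)}$, and we abbreviate $F(X)=F^{\Com}(X)$.
\end{construction}

The construction is functorial in $X$, and a scalar $c$ acting on $X$ acts on level $a$ by $c^a$. It is also functorial in the operad, so there is a map $F^{\cE}(X)\to F(X)$ of weighted $\cE$-algebras.

\begin{proposition}\label{prop:F}
The weighted algebras of Construction~\ref{con:F} have the following properties.
\begin{enumerate}[\rm(1)]
\item The module $F^{\cO}(X)_1$ is $K\otimes X$, and $F^{\cO}(X)_a$ is acyclic for $2\leq a<p$. In particular, $F^{\cE}(X)\to F(X)$ is a quasi-isomorphism in levels less than $p$.
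\item The module $F^{\cE}(X)_p$ is steep.
\item The module $F(X)_p$ contains $\Sym^p_R(K\otimes X)$ as a submodule, and the quotient is steep.
\item The cdga $F(X)$ is finite-dimensional, and its positive levels lie in degrees $\geq q$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $2\leq a<p$, the module $F^{\cO}(X)_a=B^{(a)}_a$ is the cone on the identity of $B_a^{(a-1)}$. This gives (1).

The algebra $B^{(a-1)}$ has no generators of level $a$, so every element of $B^{(a-1)}_a$ is a sum of words of length at least two. Thus word length defines a finite decreasing filtration of each $B^{(a)}$ by submodules, with quotients
\[
\cO(r)\otimes_{\Sigma_r}(Q_1\oplus\dots\oplus Q_a)^{\otimes_Rr},\qquad 0\leq r\leq p.
\]
In a level $a'\geq 1$ only the lengths $1\leq r\leq a'$ occur. The module $Q_1$ is steep, so Lemma~\ref{lem:steep} and induction on $a$ show that $Q_a$ is steep for all $a<p$, for either operad. Part (2) now follows from Lemma~\ref{lem:steep}(2). In $F(X)_p$, the words of length $p$ form the submodule $\Sym^p_R(Q_1)$. The quotient involves only lengths $r<p$, so it is steep by Lemma~\ref{lem:steep}(3). This proves (3).

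Finally, $F(X)$ is generated over $R$ by finitely many elements of positive level, so it is finite-dimensional. By induction, an element of $F(X)$ of level $a\geq1$ and support $I$ has offset at most $|I|+a-1$. Its degree is therefore at least $a(q-1)+|I|+1\geq q$.
\end{proof}

There is a map of cdgas $T\otimes k\to F(k)$ which sends each generator to the element of the same name. It kills the weights $(a;w)$ in which $a>p$ or some $w_i>1$, and it identifies $T_\omega\otimes k$ with the part of $\Sym^p_R(K)$ of support $[n]$.

\begin{corollary}\label{cor:survives}
The image of $\zeta_t$ in $F(k)_{p,[n]}$ is not a boundary.
\end{corollary}

\begin{proof}
The quotient $F(k)_p/\Sym^p_R(K)$ is steep and $j_t+1<n$, so this quotient has no cohomology in support $[n]$ and offset $j_t+1$. Hence $H_{j_t}(T_\omega\otimes k)\to H_{j_t}(F(k)_{p,[n]})$ is injective, and we conclude by Proposition~\ref{prop:cycles}.
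\end{proof}

\section{Koszul products}

In this section we turn the cycles $\zeta_t$ into cohomology operations. The cdgas on which they are defined carry no weights, so the operations can be followed through an arbitrary zigzag.

\subsection{Defining systems}

\begin{definition}
A cdga $C$ over $\Zp$ \emph{has a gap} if $H^i(C)=0$ for $q<i\leq q+n+1$. Let $\xi\in H^q(C)$, and let $\eta=(\eta_1,\dots,\eta_n)$ be a tuple of classes in $H^2(C)$. A \emph{defining system} for $(\xi,\eta)$ is a map of cdgas $g\colon T\to C$ such that $[g(x)]=\xi$ and $[g(y_i)]=\eta_i$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:exists}
If $C$ has a gap, then every pair $(\xi,\eta)$ has a defining system.
\end{lemma}

\begin{proof}
Choose representing cocycles $g(x)$ and $g(y_i)$, and define $g(e_I)$ by induction on $|I|\geq 1$. The obstruction is the class of the cocycle $g(de_I)$, which lies in $H^{q+|I|+1}(C)=0$.
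\end{proof}

\subsection{Homotopy invariance}

The usual proof that a Massey product is well defined uses a cylinder, obtained by freely adjoining an acyclic complex. In characteristic $p$ this process creates new cohomology. We show that none of it appears in the weight and offset of $\zeta_t$.

\begin{proposition}\label{prop:independent}
Suppose that $C$ has a gap, and let $g$ and $g'$ be defining systems for the same pair $(\xi,\eta)$. Then $g(\zeta_t)$ and $g'(\zeta_t)$ are cohomologous.
\end{proposition}

\begin{proof}
Let $v$ run over the generators $y_i$ and $e_I$ of $T$. Let $D_v$ be the free graded commutative $\Zp$-algebra on an element $s_v$ of degree $|v|-1$ and its differential $ds_v$, both of the same weight as $v$. Put
\[
\widetilde T=T\otimes\bigotimes_vD_v,
\]
and let $\mathfrak a$ be the kernel of the projection $\widetilde T\to T$. As a complex, $D_v$ is the direct sum of its parts $D_v(r)$ of word length $r\geq0$, and $D_v(1)$ is contractible. We order weights componentwise. Let $\widetilde T_{<v}$ be the sub-cdga generated by the elements $u$, $s_u$ and $ds_u$, for the generators $u$ of smaller weight than $v$.

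We first construct a weight-preserving map of cdgas $\iota\colon T\to\widetilde T$ of the form
\[
\iota(v)=v+ds_v+r_v,\qquad r_v\in\mathfrak a\cap\widetilde T_{<v}.
\]
For $v=x$ and $v=y_i$ we take $r_v=0$. In general, suppose that $\iota$ is defined on the generators of smaller weight. Then $\iota(dv)-dv$ is a cycle in $\mathfrak a\cap \widetilde T_{<v}$ of the same weight as $v$. All coordinates of this weight are at most $1$, so no factor $D_u(r)$ with $r\geq 2$ contributes to it. In this weight, $\mathfrak a\cap\widetilde T_{<v}$ is therefore a direct sum of tensor products each of which has a contractible factor. So we can choose $r_v$ with $dr_v=\iota(dv)-dv$, and then $d\iota(v)=\iota(dv)$.

Next we construct a map of cdgas $G\colon\widetilde T\to C$ with $G|_T=g$ and $G\iota=g'$. Suppose that $G$ is defined on $\widetilde T_{<v}$, and consider
\[
c_v=g'(v)-g(v)-G(r_v).
\]
We have $dc_v=g'(dv)-g(dv)-G(\iota(dv)-dv)=0$. If $v=x$ or $v=y_i$, then $c_v$ is exact because $g$ and $g'$ define the same pair. If $v=e_I$ with $I\neq\varnothing$, then $c_v$ is exact because $H^{q+|I|}(C)=0$. We choose $G(s_v)$ with $dG(s_v)=c_v$, and this gives $G\iota(v)=g'(v)$.

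Now $g'(\zeta_t)-g(\zeta_t)=G(\iota(\zeta_t)-\zeta_t)$, and $\iota(\zeta_t)-\zeta_t$ is a cycle in $\mathfrak a$ of weight $\omega$ and offset $j_t\geq 4$. It remains to see that such a cycle is a boundary. If $v\neq x$, then only $D_v(0)$ and $D_v(1)$ contribute to weight $\omega$, and for $v=x$ only the $D_x(r)$ with $r\leq p$ contribute. Note that $s_x$ has odd degree.

If $p$ is odd, then $s_x^2=0$. For $r\geq 1$ the complex $D_x(r)$ then has basis $s_x(ds_x)^{r-1}$, $(ds_x)^r$, and so it is contractible. Hence $\mathfrak a$ is contractible in weight $\omega$. If $p=2$, then $D_x(2)$ is the direct sum of the contractible complex spanned by $s_x\,ds_x$ and $(ds_x)^2$ and a copy of $\mathbb{Z}/2$ generated by $s_x^2$. The cohomology of $\mathfrak a$ in weight $\omega$ is then generated by $s_x^2\,y_1\cdots y_n$, which has offset $2$. In both cases there is no cohomology in offset $j_t$.
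\end{proof}

\begin{definition}
Suppose that $C$ has a gap. The $t$-th \emph{Koszul product} of $(\xi,\eta)$ is the class
\[
\langle\xi;\eta\rangle_t=[g(\zeta_t)]\in H^{pq+2n-j_t}(C),
\]
where $g$ is any defining system for $(\xi,\eta)$. We write
\[
Z_t(C)=\{\xi\in H^q(C) : \langle\xi;\eta\rangle_t=0\text{ for all }\eta\}.
\]
\end{definition}

\begin{corollary}\label{cor:invariant}
Let $C$ and $C'$ be cdgas over $\Zp$ with a gap. The isomorphism $H^q(C)\cong H^q(C')$ induced by any zigzag of quasi-isomorphisms of commutative dg rings carries $Z_t(C)$ onto $Z_t(C')$ for every $t$.
\end{corollary}

\begin{proof}
Tensoring the zigzag with $\Zp$ changes neither its ends nor its cohomology, so we may assume that it consists of cdgas over $\Zp$. All of its terms have a gap. A map of cdgas sends defining systems to defining systems. By Lemma~\ref{lem:exists} and Proposition~\ref{prop:independent}, each map in the zigzag therefore induces an isomorphism on cohomology which commutes with Koszul products.
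\end{proof}

\section{Commutative models of a formal \texorpdfstring{$\EE$}{E-infinity}-algebra}

In this section we construct the algebras $A(\ell)$ and prove the theorems stated in the introduction. Throughout, $X$ is a finite-dimensional $k$-vector space and $P=P_1\oplus\dots\oplus P_m$.

\subsection{The examples}

By Corollary~\ref{cor:survives}, there is a linear form $\lambda_t$ on the offset $j_t$ part of $F(k)_{p,[n]}$ which vanishes on boundaries and takes the value $1$ on the image of $\zeta_t$. We fix such a form for each $t$, and we let $\phi_t\colon F(k)_p\to P_t$ be the corresponding map from Lemma~\ref{lem:cofree}.

\begin{definition}
For a tuple $\ell=(\ell_1,\dots,\ell_m)$ of linear forms $X\to k$, let
\[
\phi_\ell=\big(\phi_t\circ F(\ell_t)\big)_{1\leq t\leq m}\colon F(X)_p\longrightarrow P,
\qquad A(\ell)=F(X)[\phi_\ell].
\]
Let $H=R\ltimes(X\oplus P)$, with zero differential, where $X$ lies in degree $q$ and is annihilated by the $y_i$.
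\end{definition}

By Proposition~\ref{prop:F}, the cdga $A(\ell)$ is finite-dimensional and non-negatively graded, with $A(\ell)^0=k$ and $A(\ell)^1=0$. Its cohomology is $R\oplus X\oplus P$. Here $R$ lies in degrees at most $2n<q$, the space $X$ lies in degree $q$, and $P$ lies in degrees at least $pq-j_m\geq q+n+4$. Thus $A(\ell)$ has a gap, $H^q(A(\ell))=X$, and $H^2(A(\ell))$ is spanned by the $y_i$.

When $\ell=0$ we have $\phi_\ell=0$, and there is a quasi-isomorphism of cdgas
\begin{equation}\label{eq:zero}
A(0)\longrightarrow H.
\end{equation}
It is the identity on $R$ and on $P$, the projection $K\otimes X\to X$ in level one, and zero in the levels $2\leq a<p$.

\begin{theorem}\label{thm:formal}
For every $\ell$, the cdga $A(\ell)$ is $\EE$-equivalent to $H$.
\end{theorem}

\begin{proof}
Write $E=F^{\cE}(X)$, and let $\psi$ be the composite of $E_p\to F(X)_p$ with $\phi_\ell$. By Proposition~\ref{prop:F}(2) the module $E_p$ is steep. Since $j_t<n$, it follows that $H_{j_t}(E_{p,[n]})=0$ for all $t$. By Lemma~\ref{lem:cofree}(2), we can write $\psi=h\circ d$ for a support-preserving $R$-linear map $h\colon E_p\to P$ of degree $-1$.

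Let $P'=P\oplus P\oplus P[-1]$, with differential $d(u,v,w)=(0,0,u-v)$. The two projections $P'\to P$ are quasi-isomorphisms of modules, and $\psi'=(\psi,0,h)\colon E_p\to P'$ is a map of modules. By the naturality of Construction~\ref{con:top}, the map $E\to F(X)$ and the two projections induce maps of weighted $\cE$-algebras
\[
A(\ell)\longleftarrow E[\psi']\longrightarrow A(0).
\]
They are quasi-isomorphisms below level $p$ by Proposition~\ref{prop:F}(1), and in level $p$ they are the two projections. Together with \eqref{eq:zero}, they give the required zigzag.
\end{proof}

In particular, the cohomology ring of $A(\ell)$ is $H$.

\subsection{Classification}

We now compute the Koszul products in $A(\ell)$.

\begin{proposition}\label{prop:compute}
For all $t$ we have $Z_t(A(\ell))=\ker\ell_t$.
\end{proposition}

\begin{proof}
Let $V$ be the $k$-span of the $y_i$. Fix $\xi\in X$ and $\eta_1,\dots,\eta_n\in V$, and let $\theta$ be the endomorphism of $V$ with $\theta(y_i)=\eta_i$. Identify $e_{\{i_1<\dots<i_s\}}$ with $y_{i_1}\wedge\dots\wedge y_{i_s}\in\Lambda^sV$. Since the Koszul differential is natural in $V$, the map $\theta$ extends to an endomorphism of the cdga $T\otimes k$. This endomorphism fixes $x$ and preserves level, degree and offset. Regarding $\xi$ as a linear map $k\to X$, we obtain a defining system
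\[
g\colon T\longrightarrow T\otimes k\xrightarrow{\ \theta\ }T\otimes k\longrightarrow F(k)\xrightarrow{F(\xi)}F(X)\longrightarrow A(\ell)
\]
for $(\xi,\eta)$. Let $u$ be the image of $\theta(\zeta_t)$ in $F(k)$. It has level $p$ and offset $j_t$, and comparing degrees shows that it has support $[n]$. The map $\phi_s$ vanishes on offset $j_t$ when $s\neq t$, and $F(\ell_t)F(\xi)$ acts on level $p$ by $\ell_t(\xi)^p$. Hence
\[
\langle\xi;\eta\rangle_t=\ell_t(\xi)^p\,\lambda_t(u)\,y_{[n]}z_t.
\]
This vanishes for all $\eta$ if $\ell_t(\xi)=0$. If $\ell_t(\xi)\neq0$, then it is nonzero for $\eta=(y_1,\dots,y_n)$, since in that case $\lambda_t(u)=1$.
\end{proof}

\begin{theorem}\label{thm:classification}
The cdgas $A(\ell)$ and $A(\ell')$ are quasi-isomorphic over $k$ if and only if there is $g\in\mathrm{GL}(X)$ with $g(\ker\ell_t)=\ker\ell_t'$ for all $t$. If $\ell\neq0$, then $A(\ell)$ and $H$ are not quasi-isomorphic as commutative dg rings.
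\end{theorem}

\begin{proof}
A zigzag of quasi-isomorphisms of commutative dg rings between $A(\ell)$ and $A(\ell')$ induces an additive automorphism $g$ of $X=H^q$. By Corollary~\ref{cor:invariant} and Proposition~\ref{prop:compute}, we have $g(\ker\ell_t)=\ker\ell'_t$ for all $t$. If the zigzag is $k$-linear, then so is $g$. Taking $\ell'=0$ and using \eqref{eq:zero} gives the last statement.

Conversely, suppose that $g\in \mathrm{GL}(X)$ is as in the statement. Then $\ell'_t\circ g=c_t\ell_t$ for some $c_t\in k^\times$, and so $\phi_tF(\ell'_t)F(g)=c_t^p\,\phi_tF(\ell_t)$. The automorphism $F(g)$ of $F(X)$, together with multiplication by $c_t^p$ on each $P_t$, therefore induces an isomorphism $A(\ell)\cong A(\ell')$.
\end{proof}

\begin{corollary}
If $k$ is infinite, there is a finite-dimensional formal $\EE$-algebra over $k$ with infinitely many pairwise non-quasi-isomorphic commutative models. If $k$ is finite, the number of commutative models of a finite-dimensional formal $\EE$-algebra can exceed any given bound.
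\end{corollary}

\begin{proof}
For the first claim take $\dim X=2$ and $m=4$. If the $\ker\ell_t$ are distinct lines, then their cross-ratio is an invariant of $A(\ell)$, and it takes every value in $k\smallsetminus\{0,1\}$. For the second claim take $\dim X=1$. The set of $t$ with $\ell_t\neq0$ is then an invariant, and we obtain $2^m$ models.
\end{proof}

\subsection{Divided powers and other ground rings}

By \emph{divided powers} on a non-negatively graded cdga we mean operations $\gamma_r$ on elements of positive even degree which satisfy the usual identities and the relation $d\gamma_r(a)=\gamma_{r-1}(a)\,da$.

\begin{proposition}\label{prop:pd}
The cdga $A(\ell)$ admits divided powers.
\end{proposition}

\begin{proof}
Choose bases over $R$ of $Q_1,\dots,Q_{p-1}$ which are homogeneous for level, support and degree, using the elements $e_I\otimes\xi$ for $Q_1$, with $\xi$ in a basis of $X$. Ignoring differentials, $F(X)\ltimes P$ is the free graded commutative algebra on these basis elements, the $y_i$ and the $z_t$, modulo the weights $(a;w)$ in which $a>p$ or some $w_i>1$. Let $G$ be the free divided power algebra on the same generators, modulo the same weights. The discarded weights span an ideal which is stable under the $\gamma_r$, so $G$ has divided powers. The differentials of the generators determine a derivation of $G$ compatible with the $\gamma_r$. It squares to zero because it does so on generators, and we obtain a map of cdgas $F(X)\ltimes P\to G$.

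In a surviving monomial, a generator of nonempty support occurs at most once, and a generator of level at least two occurs fewer than $p$ times. The remaining generators form a basis of $X$. One of these can occur $p$ times only in a monomial of $U=R\otimes\Sym^p(X)$, or of $U'=R\otimes\Gamma^p(X)$ in the case of $G$. Comparing monomial bases, we get an isomorphism
\[
(F(X)\ltimes P)/U\cong G/U'.
\]
Since $U$ lies in offset zero, $\phi_\ell$ vanishes on it. Thus $A(\ell)$ is the quotient of $G$ by a dg ideal contained in level $p$. For $r\geq2$ the operation $\gamma_r$ vanishes on level $p$, so the divided powers descend to $A(\ell)$.
\end{proof}

\begin{corollary}\label{cor:formal}
Over every field $k$ of characteristic $p>0$ there is a finite-dimensional non-negatively graded cdga $A$ with divided powers, with $A^0=k$ and $A^1=0$, which is formal as an $\EE$-algebra but not as a commutative dg ring. Its cohomology is
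\[
k[x,y_1,\dots,y_{4p-2},z]/(x^2,\ y_i^2,\ z^2,\ xy_i,\ xz),
\]
where $|y_i|=2$, $|x|=8p-2$ and $|z|=8p^2-6p+4$.
\end{corollary}

\begin{proof}
Take $m=1$, $X=k$ and $\ell_1=\mathrm{id}$, and apply Theorem~\ref{thm:formal}, Theorem~\ref{thm:classification} and Proposition~\ref{prop:pd}.
\end{proof}

\begin{remark}
The zigzag in Theorem~\ref{thm:formal} restricts to a zigzag of associative dg algebras. So $A$ is also a counterexample to the question of \cite{CPRW}, with divided powers, over every field of positive characteristic.
\end{remark}

\begin{corollary}\label{cor:rings}
A commutative ring $\Lambda$ is a $\mathbb{Q}$-algebra if and only if any two $\EE$-equivalent cdgas over $\Lambda$ are quasi-isomorphic as cdgas over $\Lambda$.
\end{corollary}

\begin{proof}
If $\Lambda$ is a $\mathbb{Q}$-algebra, then restriction along $\cE\to\Com$ is an equivalence from the homotopy category of cdgas over $\Lambda$ to that of $\cE$-algebras over $\Lambda$ \cite[Theorem~4.7.4]{Hin97}. This proves one implication.

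Otherwise some prime $p$ is not invertible in $\Lambda$, so $\Lambda$ has a residue field $k$ of characteristic $p$. Let $A$ be the cdga over $k$ from Corollary~\ref{cor:formal}. By restriction of scalars, $A$ and $H^*(A)$ are $\EE$-equivalent cdgas over $\Lambda$. They are not quasi-isomorphic as commutative dg rings, and hence not as cdgas over $\Lambda$.
\end{proof}

\end{document}
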